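\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of regularity for stochastic games]
{A short proof of regularity for nonlinear stochastic games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A15, 35J92, 35B65}
\keywords{Dynamic programming principle, H\"older estimate, tug-of-war with
noise, coupling, Doeblin minorization}

\begin{abstract}
We give a short, self-contained proof of the asymptotic H\"older estimate of
Luiro and Parviainen for tug-of-war type games. One argument covers all of
their games, with the exponent $1/(n+2)$, and the comparison function needs no
correction at the scale of the step size.
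\end{abstract}

\maketitle

\section{Introduction}

In \cite{LP18}, Luiro and Parviainen proved that solutions of several dynamic
programming equations of the form
\[
u(x)=\frac12\sup_{\mu\in\mathcal A(x)}\int u\,d\mu
    +\frac12\inf_{\mu\in\mathcal A(x)}\int u\,d\mu
\]
are H\"older continuous up to an error of order $\eps^\delta$, where $\eps$ is
the step size. Their theorem covers the tug-of-war, the random walk, the
tug-of-war with noise and space dependent probabilities, and a game whose noise
is orthogonal to the chosen move. The proof compares $u(x)-u(z)$ with a function
of $2n$ variables. Because $u$ can jump, this function includes a step function
built on annuli around the diagonal $x=z$. Four inequalities are then verified
for it, each by one argument far from the diagonal and by another near it.

Here we prove their theorem, Theorem~\ref{thm:main} below, for all four games at
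once. The rules of a game enter only through two elementary inequalities, which
are checked in Sections~\ref{sec:ball} and~\ref{sec:orth}. No outside result is
used.

The main simplification is that we let the maximum of $u(x)-u(z)$ minus the
comparison function fall near the diagonal. In each game a nonnegative solution
is at least a fixed multiple of its average over an $\eps$-ball. So at the scale
$\eps$, the difference $u(x)-u(z)$ is at most a fixed fraction, less than one,
of the oscillation of $u$ nearby. At a maximum point it is also within
$O(\eps^\delta)$ of that oscillation, and hence it is itself $O(\eps^\delta)$.
This replaces the step function and all the small scale couplings. Far from the
diagonal, we test a single inequality with two counter-moves. The first shows
that the optimal moves are almost parallel to $x-z$, and the second then gives a
contradiction. An explicit computation is needed only for exactly parallel
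moves.

The ingredients have earlier sources. Reflection coupling is due to Lindvall and
Rogers \cite{LR86}, and the use of a concave function of $|x-z|$ to Ishii and
Lions \cite{IL90}. The two counter-moves, the splitting according to the
probabilities at $x$ and $z$, and the rotation of the noise come from
\cite{LP18}. Our comparison function is the usual one of the Ishii--Lions
method; see \cite{AMP25}. Deducing a loss of oscillation from a common lower
bound for transition probabilities is Doeblin's classical argument. Iterated
averages at the scale $\eps$ also occur in the Krylov--Safonov theory of Arroyo,
Blanc and Parviainen \cite{ABP22}, which requires a uniformly positive share of
noise in a ball. The contribution of this note is the way these ingredients are
combined.

The method of \cite{LP18} was extended to orthogonal noise with variable
probabilities in \cite{AHP17}, and to Lipschitz estimates, under further
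assumptions, in \cite{ALPR20}. The streamlined account in \cite{AMP25} leaves
out the discretization errors and refers to \cite{LP18} for them. Peres and Wang
\cite{PW26} recently gave a quantitative coupling proof of the H\"older estimate
for $p$-harmonic functions with constant $p$, that is, for the limit $\eps\to0$.
The games themselves, and their relation to the $p$-Laplacian, go back to
\cite{PSSW09,PS08,MPR12,KMP12}.

\section{The regularity method}

\subsection{Background}

Let $n\ge2$ and $\eps>0$. We write $B(x,r)$ for an open ball in $\mathbb R^n$
and $B_r=B(0,r)$. Let $\alpha$ be any function with values in $[0,1]$, and let
$\beta=1-\alpha$. We study the equations
\begin{equation}\tag{A}\label{eq:A}
u(x)=\frac{\alpha(x)}2\Big\{\sup_{B(x,\eps)}u+\inf_{B(x,\eps)}u\Big\}
+\beta(x)\fint_{B(x,\eps)}u
\end{equation}
and
\begin{equation}\tag{B}\label{eq:B}
\begin{split}
u(x)=\frac12\Big(\sup_{0<|\nu|\le1}+\inf_{0<|\nu|\le1}\Big)
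\Big\{&\alpha(x)u(x+\eps\nu)\\
&+\beta(x)\fint_{B_1\cap\nu^\perp}u(x+\eps w)\,d\mathcal L^{n-1}(w)\Big\}.
\end{split}
\end{equation}
Equation \eqref{eq:A} covers Sections 3--5 of \cite{LP18}: $\alpha\equiv1$ is
the tug-of-war and $\alpha\equiv0$ is the random walk. Equation \eqref{eq:B}
with a constant $\alpha>0$ is that of Section~6 there. Put $\gamma=1$ for
\eqref{eq:A}. For \eqref{eq:B} put $\gamma=\inf\alpha$ and assume $\gamma>0$.

\begin{theorem}\label{thm:main}
Let $\delta=1/(n+2)$. Suppose that $u$ is a bounded Borel function on $B_{2R}$
and that one of the equations \eqref{eq:A}, \eqref{eq:B} holds at every $x$ with
$\ol B(x,\eps)\subset B_{2R}$. Then
\[
|u(x)-u(z)|\le C\,\frac{|x-z|^\delta+\eps^\delta}{R^\delta}\,\osc_{B_{2R}}u
\qquad\text{for all }x,z\in B_R,
\]
where $C=C(n,\gamma)$. In particular, $C$ depends only on $n$ for \eqref{eq:A}.
\end{theorem}

This is \cite[Theorem 2.1]{LP18}, with two dependences written out that appear
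there only in the proof. First, the constant for \eqref{eq:B} depends on
$\alpha$, as in \cite[Section 6.1]{LP18}. Second, the oscillation multiplies
both terms. It must, since every multiple of the discontinuous function
$\lfloor x_1/\eps\rfloor+\lceil x_1/\eps\rceil$ solves \eqref{eq:A} with
$\alpha\equiv1$.

We write the two equations in one form. A \emph{control} is a vector $\nu$ with
$|\nu|<1$ for \eqref{eq:A}, and with $0<|\nu|\le1$ for \eqref{eq:B}. A
\emph{step at $x$ with control $\nu$} is a random vector $h$ that equals $\nu$
with probability $\alpha(x)$ and is otherwise uniformly distributed, on $B_1$
for \eqref{eq:A} and on $B_1\cap\nu^\perp$ for \eqref{eq:B}. Both equations now
read
\begin{equation}\label{eq:dpp}
2u(x)=\sup_h\E\,u(x+\eps h)+\inf_h\E\,u(x+\eps h),
\end{equation}
where $h$ runs over the steps at $x$. Note that
\begin{equation}\label{eq:sym}
|h|\le1,\qquad \E h=\alpha(x)\nu,\qquad
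-h\text{ is a step at $x$ with control }-\nu .
\end{equation}

If $u$ solves \eqref{eq:dpp}, then so does $au+b$ for all real $a,b$. After
scaling, we may therefore assume that $R=1$ and $\osc_{B_2}u\le1$. Fix
$x_0\in B_1$. It is enough to find an integer $N\ge8$ and a constant $C$,
depending only on $n$ and $\gamma$, such that
\begin{equation}\label{eq:goal}
u(x_0)-u(z)\le N|x_0-z|^\delta+C\eps^\delta\qquad\text{for all }z\in B_2 .
\end{equation}
We put $m=N+2$ and assume $\eps\le1/(4m)$, as otherwise \eqref{eq:goal} holds
with $C=4m$.

\subsection{Steps of the method}

We pick a point $(x,z)$ at which $u(x)-u(z)$ minus a comparison function is
almost maximal. We then show that $|x-z|\le N\eps$, and finally that
$u(x)-u(z)\le C\eps^\delta$. These two steps use the two parts of the next
lemma, whose proof is in Sections~\ref{sec:ball} and~\ref{sec:orth}. For a unit
vector $e$, let
\[
Q(w)=|w|^2-(2-\delta)(e\cdot w)^2 .
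\]

\begin{lemma}\label{lem:games}
Both games have the following properties.
\begin{enumerate}
\item[(i)] Given points $x,z$, a unit vector $e$ and controls $\nu,\nu'$, set
\[
d=\alpha(x)(1-\nu\cdot e)+\alpha(z)(1+\nu'\cdot e).
\]
There are a step $h$ at $x$ with control $\nu$ and a step $k$ at $z$ with
control $\nu'$, on a common probability space, such that
\[
\E\,Q(h-k)\le-\gamma\delta+24\sqrt{d/\gamma}.
\]
\item[(ii)] If $v\ge0$ is a bounded Borel function on $\ol B(y,\eps)$, then
\[
\sup_h\E\,v(y+\eps h)\ge\gamma\fint_{B(y,\eps)}v,
\]
where $h$ runs over the steps at $y$.
\end{enumerate}
\end{lemma}

\subsection{Comparison function}

Define
\[
f(x,z)=N|x-z|^\delta+8|x-x_0|^2,\qquad
M=\sup_{x,z\in B_2}\big(u(x)-u(z)-f(x,z)\big).
\]
The choice $x=z=x_0$ shows that $M\ge0$. The estimate \eqref{eq:goal} follows
once we prove $M\le C\eps^\delta$. Fix $x,z\in B_2$ with
\begin{equation}\label{eq:max}
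u(x)-u(z)-f(x,z)\ge M-\eps^2 ,
\end{equation}
and put $r=|x-z|$. Then $f(x,z)\le2$, so $|x-x_0|\le1/2$ and $r\le1/4$. Thus
$|x|<3/2$ and $|z|<7/4$, and \eqref{eq:dpp} holds at both points. By
\eqref{eq:max}, all $x',z'\in B_2$ satisfy
\begin{equation}\label{eq:touch}
u(x')-u(z')\le u(x)-u(z)+f(x',z')-f(x,z)+\eps^2 .
\end{equation}

For $|h|,|k|\le1$ write
\[
g(h,k)=f(x+\eps h,z+\eps k)-f(x,z).
\]
Suppose that $r>N\eps$, and let $e=(x-z)/r$ and $\kappa=N\delta r^{\delta-1}$.
In what follows, the constants in $O(\cdot)$ depend only on $n$, and in
particular not on $N$. Taylor's formula gives
$|e+w|^\delta=1+\delta\,e\cdot w+\frac\delta2Q(w)+O(|w|^3)$ for $|w|\le1/2$.
Taking $w=\eps(h-k)/r$, we get
\[
\begin{split}
g(h,k)={}&\kappa\eps\,e\cdot(h-k)+\frac{\kappa\eps^2}{2r}\,Q(h-k)
+O\Big(\frac{\kappa\eps^3}{r^2}\Big)\\
&+16\eps\,(x-x_0)\cdot h+8\eps^2|h|^2 .
\end{split}
\]
Since $N\eps<r\le1$, each of $\eps$, $\eps/r$ and $1/\kappa$ is $O(1/N)$.
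Therefore
\begin{align}
g(h,k)&=\kappa\eps\,\big[\,e\cdot(h-k)+O(1/N)\big],\label{eq:first}\\
g(h,k)+g(-h,-k)&=\frac{\kappa\eps^2}{r}\,\big[\,Q(h-k)+O(1/N)\big].
\label{eq:second}
\end{align}

\section{Games with symmetric noise}\label{sec:proof}

In this section we deduce Theorem~\ref{thm:main} from \eqref{eq:dpp},
\eqref{eq:sym} and Lemma~\ref{lem:games}.

\subsection{Multidimensional dynamic programming}

Choose a control $\nu$ that attains the supremum in \eqref{eq:dpp} at $x$ up to
$\eps^2$, and a control $\nu'$ that attains the infimum at $z$ up to $\eps^2$.
Let $h,k$ be steps at $x,z$ with these controls, and let $h',k'$ be arbitrary
steps at $x,z$. Each pair may have any joint law. By \eqref{eq:dpp},
\begin{align*}
2u(x)&\le\E\,u(x+\eps h)+\E\,u(x+\eps h')+\eps^2,\\
2u(z)&\ge\E\,u(z+\eps k)+\E\,u(z+\eps k')-\eps^2 .
\end{align*}
Subtract the second line from the first and apply \eqref{eq:touch} to each pair.
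This gives
\begin{equation}\label{eq:key}
\E\,g(h,k)+\E\,g(h',k')\ge-4\eps^2 .
\end{equation}

\subsection{Estimates}

\subsubsection*{\bf Case $|x-z|>N\eps$}
We show that this case cannot occur if $N$ is large. Take $d$, $h$ and $k$ from
Lemma~\ref{lem:games}(i), with $e=(x-z)/r$.

First let $h'$ and $k'$ have the controls $-(1-\eps)e$ and $(1-\eps)e$, so that
they pull the two points together. Divide \eqref{eq:key} by $\kappa\eps$ and use
\eqref{eq:first} and \eqref{eq:sym}. With $C_1=C_1(n)$, we find
\[
-\frac{C_1}N\le e\cdot\E(h-k)+e\cdot\E(h'-k')
=-d+\eps\big(\alpha(x)+\alpha(z)\big).
\]
Hence $d\le(C_1+2)/N$.

Next let $(h',k')=(-h,-k)$, which is allowed by \eqref{eq:sym}. Divide
\eqref{eq:key} by $\kappa\eps^2/r$ and use \eqref{eq:second} and
Lemma~\ref{lem:games}(i). With $C_2=C_2(n)$, we find
\[
-\frac{C_2}N\le\E\,Q(h-k)\le-\gamma\delta+24\sqrt{\frac{C_1+2}{\gamma N}} .
\]
We now fix $N=N(n,\gamma)\ge8$ so large that this is impossible.

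\subsubsection*{\bf Case $|x-z|\le N\eps$}
Recall that $m=N+2$. The ball $D=B(x,2m\eps)$ lies in $B_2$ and contains
$\ol B(x,m\eps)$ and $\ol B(z,m\eps)$. Put $S=\sup_Du$ and $I=\inf_Du$, and let
$v$ be either $S-u$ or $u-I$. Then $v$ solves \eqref{eq:dpp} and is nonnegative
in $D$. Dropping the infimum in \eqref{eq:dpp} and using
Lemma~\ref{lem:games}(ii), we obtain
\[
v(y)\ge\frac\gamma2\fint_{B(y,\eps)}v
\qquad\text{whenever }\ol B(y,\eps)\subset D .
\]
Let $\rho$ be the $m$-fold convolution power of the uniform probability density
on $B_1$. It is continuous and positive on $B_m$, so it has a positive minimum
on $\ol B_{N+1}$. For $y\in\{x,z\}$ we have $B(x,\eps)\subset B(y,(N+1)\eps)$.
Applying the last inequality $m$ times therefore gives
\[
v(y)\ge\Big(\frac\gamma2\Big)^m\int_{B_m}v(y+\eps w)\rho(w)\,dw
\ge\theta\fint_{B(x,\eps)}v
\]
with $\theta=\theta(n,\gamma)\in(0,1)$. Use this for $S-u$ at $x$ and for $u-I$
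at $z$, and add. The two averages sum to $S-I$, so
$S-u(x)+u(z)-I\ge\theta(S-I)$, that is,
\begin{equation}\label{eq:doeblin}
u(x)-u(z)\le(1-\theta)(S-I).
\end{equation}

On the other hand, $f(x',z')-f(x,z)\le N(4m\eps)^\delta+24m\eps$ for all
$x',z'\in D$. Thus \eqref{eq:touch} yields, with $C_3=C_3(n,\gamma)$,
\[
S-I\le u(x)-u(z)+C_3\eps^\delta .
\]
Inserting this in \eqref{eq:doeblin} gives
$u(x)-u(z)\le C_3\eps^\delta/\theta$. Since $f\ge0$, we conclude from
\eqref{eq:max} that $M\le(C_3/\theta+1)\eps^\delta$. This proves
\eqref{eq:goal}, and it only remains to verify Lemma~\ref{lem:games}.

\section{Tug-of-war with noise and space dependent probabilities}
\label{sec:ball}

We prove Lemma~\ref{lem:games} for \eqref{eq:A}, where $\gamma=1$. Part (ii) is
immediate, because its left-hand side equals
$\alpha(y)\sup_{B(y,\eps)}v+\beta(y)\fint_{B(y,\eps)}v$.

For (i), let $t$ and $\xi$ be independent and uniformly distributed on $[0,1)$
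and $B_1$, respectively. Let $\bar\xi=\xi-2(\xi\cdot e)e$ be the reflection of
$\xi$, and set
\begin{equation}\label{eq:model}
h_0=\begin{cases}e,&t<\alpha(x),\\ \xi,&t\ge\alpha(x),\end{cases}
\qquad
k_0=\begin{cases}-e,&t<\alpha(z),\\ \bar\xi,&t\ge\alpha(z).\end{cases}
\end{equation}
If $t$ is below both of $\alpha(x)$ and $\alpha(z)$, then $h_0-k_0=2e$. If it is
below neither, then $h_0-k_0=2(\xi\cdot e)e$. Otherwise $h_0-k_0$ is $e-\bar\xi$
or $e+\xi$. We have $Q(e)=\delta-1$, $Q(\bar\xi)=Q(\xi)\le|\xi|^2$ and
$\E\xi=0$. So the conditional expectation of $Q(h_0-k_0)$ in these three cases
is at most
\begin{equation}\label{eq:three}
-4(1-\delta),\qquad -4(1-\delta)\,\E(\xi\cdot e)^2,\qquad \delta-1+\E|\xi|^2,
\end{equation}
respectively. Here $\E(\xi\cdot e)^2=\frac1{n+2}=\delta$ and
$\E|\xi|^2=\frac n{n+2}=1-2\delta$. All three numbers are thus at most
$-\delta$, and $\E\,Q(h_0-k_0)\le-\delta$.

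Define the steps $h$ and $k$ as in \eqref{eq:model}, with $\nu$ and $\nu'$ in
place of $e$ and $-e$. Since $|\nu-e|^2\le2(1-\nu\cdot e)$,
\[
\E|h-h_0|^2=\alpha(x)|\nu-e|^2\le2d,
\]
and in the same way $\E|k-k_0|^2\le2d$. The eigenvalues of $Q$ are $1$ and
$\delta-1$, so $Q$ is $4$-Lipschitz on $\ol B_2$. Hence
\begin{equation}\label{eq:lip}
\E\,Q(h-k)\le\E\,Q(h_0-k_0)+4\,\E|h-h_0|+4\,\E|k-k_0| .
\end{equation}
The right-hand side is at most $-\delta+8\sqrt{2d}$, which gives (i).

\section{Tug-of-war with orthogonal noise}\label{sec:orth}

Finally we prove Lemma~\ref{lem:games} for \eqref{eq:B}. For (ii), discard the
noise term. What remains is at least
$\gamma\sup_{0<|\nu|\le1}v(y+\eps\nu)\ge\gamma\fint_{B(y,\eps)}v$.

For (i), define $h_0$ and $k_0$ by \eqref{eq:model}, now with $\xi$ uniformly
distributed on $B_1\cap e^\perp$, so that $\bar\xi=\xi$. The bounds
\eqref{eq:three} still hold. The first is at most $-3$, and its case has
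probability at least $\gamma$. The second is zero. The third is negative,
because $\E|\xi|^2=\frac{n-1}{n+1}\le1-2\delta$. Therefore
$\E\,Q(h_0-k_0)\le-3\gamma\le-\gamma\delta$.

Let $P$ be a rotation that takes $e$ to $\nu/|\nu|$, acts in a plane containing
these two vectors, and fixes the orthogonal complement of that plane. Then
$P\xi$ is uniformly distributed on $B_1\cap\nu^\perp$, and
\[
|P\xi-\xi|\le\Big|\frac\nu{|\nu|}-e\Big|\le(1-|\nu|)+|\nu-e|\le2|\nu-e| .
\]
Put $h=\nu$ if $t<\alpha(x)$ and $h=P\xi$ otherwise. This is a step at $x$ with
control $\nu$, and
\[
|h-h_0|^2\le4|\nu-e|^2\le8(1-\nu\cdot e)\le8d/\gamma .
\]
Define $k$ in the same way from $z$, $\nu'$ and $-e$, so that
$|k-k_0|^2\le8d/\gamma$. Now \eqref{eq:lip} gives
$\E\,Q(h-k)\le-\gamma\delta+8\sqrt{8d/\gamma}$, and (i) follows. The proof of
Theorem~\ref{thm:main} is complete. \qed

\begin{remark}
The value of $\delta$ matters only for the sign of the third number in
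\eqref{eq:three}, and that case is absent when $\alpha$ is constant. Then
$\E\,Q(h_0-k_0)\le-4(1-\delta)\gamma/(n+2)$ in both games for every
$\delta\in(0,1)$. So for constant $\alpha$ the same proof gives
Theorem~\ref{thm:main} with any exponent $\delta\in(0,1)$ and
$C=C(n,\gamma,\delta)$.
\end{remark}

\end{document}
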